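\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\X{{\mathcal X}}
\def\Z{{\mathcal Z}}
\def\O{{\mathcal O}}
\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\G{{\mathbb G}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\st{{\mathrm{st}}}
\def\tst{{\mathrm{tst}}}
\def\op{{\mathrm{op}}}
\def\ps{{\mathrm{ps}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Strong cycles and Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
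\maketitle

\section{Introduction}

This paper settles the conjectures of Edidin and Satriano \cite{ES1} on
strong cycles, along with the related questions of Edidin and Richey
\cite{ER}. The coarse space of a smooth Deligne--Mumford stack inherits
a rational intersection product from the stack. For a GIT quotient with
strictly semistable points the Chow ring of the stack is too large for
this to work, and the conjectures propose that strong cycles pick out
the part of it that belongs to the quotient. We show that all four
conjectures are false, and that the first two become true when the
multiplicities in them are changed.

We first fix some terminology. Let $\X$ be a smooth irreducible Artin
stack over $\C$ with a properly stable good moduli space
$\pi\colon\X\to X$. An integral closed substack $\Z\subset\X$ is
{\it strong} if

(i) $\Z=\pi^{-1}(\pi(\Z))$ as stacks, and

(ii) $\codim_\X\Z=\codim_X\pi(\Z)$.

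\noindent It is {\it topologically strong} if (ii) holds and (i) holds
set-theoretically. The classes of these substacks span subspaces
$A^*_\st(\X/X)\subset A^*_\tst(\X/X)$ of the rational Chow ring
$A^*(\X)$. Write $e_\Z$ for the order of the generic stabilizer of
$\Z$. A pushforward $\pi_*\colon A^*(\X)\to A^*(X)$ is constructed in
\cite[Theorem 2.1]{ES1}. Conjectures 3.2, 3.3, 3.6 and 3.7 of that
paper are, in order, the following.

\smallskip

(C1) On strong cycles, the rule $[\Z]\mapsto e_\Z^{-1}[\pi(\Z)]$
respects rational equivalence.

(C2) This rule agrees with $\pi_*$.

(C3) $A^*_\st(\X/X)$ is a subring of $A^*(\X)$.

(C4) The pushforward is injective on some subring of $A^*_\st(\X/X)$
containing $A^1_\st(\X/X)$. If $X$ has quotient singularities, the
pushforward $A^*_\st(\X/X)\to A^*(X)$ is bijective.

\smallskip

Our main theorem gives a counterexample to each assertion.

\begin{theorem}\label{A}
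Each of the following occurs for a stack $\X=[Y/G]$, with $Y$ smooth,
$G$ reductive and $X$ projective.

$(1)$ There are rationally equivalent strong divisors $\Z,\Z'$ with
$e_\Z^{-1}[\pi(\Z)]\neq e_{\Z'}^{-1}[\pi(\Z')]$. Here $X=\P^1$.

$(2)$ There is a strong substack $\Z$ with
$[\Z]^2\notin A^*_\tst(\X/X)$. Here $G=\G_m$.

$(3)$ The map $\pi_*$ is not injective on the subring generated by
$A^1_\st(\X/X)$. Here $X$ is a threefold with one node.

$(4)$ The space $A^2_\st(\X/X)$ has dimension $1$, while $A^2(X)$ has
dimension $2$. Here $X=\Sym^2\P^2$, which has quotient singularities.
\end{theorem}

Condition (ii) was added to the definition in \cite{ES2}. Theorem
\ref{A} and its proof are valid with or without it.

The first two conjectures can be repaired. The correct multiplicity
depends only on $\X$.

\begin{theorem}\label{B}
For any $\X$ as above and any strong substack $\Z$,
$$\pi_*[\Z]=e_\X^{-1}[\pi(\Z)].$$
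In particular the rule $[\Z]\mapsto[\pi(\Z)]$ respects rational
equivalence on strong cycles. If $\Z$ meets the properly stable locus,
then $e_\Z=e_\X$.
\end{theorem}

The formula was previously known for smooth $\Z$ and for $\Z$ contained
in the properly stable locus \cite{ES1}.

Edidin and Satriano later proved that the operational Chow ring
$A^*_\op(X)$ embeds in $A^*_\tst(\X/X)$, and that the two are equal
when $X$ has quotient singularities \cite[Theorems 1.1 and 1.7]{ES2}.
By Theorem \ref{A}(4), neither statement holds with strong cycles in
place of topologically strong ones. The proof of part (4) has two
ingredients. One is Theorem \ref{t.perfect}, which shows that strong
surfaces in that example come from perfect complexes on $X$. The other
is the following restriction on Chern classes.

\begin{theorem}\label{C}
Let $q\colon(\P^N)^n\to\Sym^n\P^N$ be the quotient map, and let
$H=h_1+\dots+h_n$ be the sum of the hyperplane classes of the factors.
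If $F$ is a perfect complex on $\Sym^n\P^N$ and $k\leq N$, then
$\ch_k(q^*F)$ is a rational multiple of $H^k$.
\end{theorem}

The proof rests on the principle that Chern classes on a singular
variety lift to the cohomology of its K\"ahler differentials; this
principle has been used to constrain them by Arapura and Kang
\cite{AK}. On general singular varieties, operational classes are known
to behave differently from Chern classes already in degree one
\cite{Totaro}. For good moduli spaces there is no difference in degree
one \cite[Theorem 1.2]{ES2}, and Edidin and Richey asked about higher
degrees. Corollaries \ref{c.products} and \ref{c.chern} answer all five
questions of \cite{ER}. Section \ref{s.examples} shows that the bound
$k\leq N$ cannot be raised in general, and exhibits a natural subring
that does consist of strong classes.

\section{Preliminaries}

{\bf Stacks and Chow groups.} Schemes and stacks are of finite type
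over $\C$, and stacks have affine diagonal. All Chow groups have
rational coefficients. For stacks they are those of Kresch
\cite{Kresch}, which for $[Y/G]$ are the equivariant Chow groups of $Y$
\cite{EG}. We use refined Gysin maps for representable lci morphisms.
These commute with one another and with restriction to open substacks
\cite{Kresch}. On Deligne--Mumford stacks and algebraic spaces they
also commute with proper pushforward \cite{Vistoli}.

A good moduli space morphism $\pi\colon\X\to X$ is surjective and
closed, has connected fibers, and remains a good moduli space morphism
after base change. If $\X$ is smooth then $X$ is normal
\cite[Proposition 4.7, Theorem 4.16]{Alper}. The {\it properly stable
locus} $\X^\ps$ is the largest open Deligne--Mumford substack that is
the preimage of an open subset of $X$. To say that $\pi$ is properly
stable means that $\X^\ps\neq\emptyset$. In that case $\dim\X=\dim X$.

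\medskip

{\bf The pushforward.} Edidin and Rydh \cite{ERydh} construct a
canonical morphism $f\colon\X'\to\X$ from a smooth Deligne--Mumford
stack. It is a composite of open immersions and blow-ups along smooth
centers, it is an isomorphism over $\X^\ps$, and
$g=\pi\circ f\colon\X'\to X$ is proper. The pushforward of \cite{ES1}
is
$$\pi_*=g_*f^*.$$
We have $g_*[\X']=e_\X^{-1}[X]$. So if $c$ is a polynomial in the
classes of Cartier divisors on $X$, the projection formula gives
\begin{equation}\label{e.proj}
\pi_*(\pi^*c)=e_\X^{-1}\,c\cap[X].
\end{equation}

\medskip

{\bf Symmetric powers.} Let $Y=(\P^N)^n$, $\X=[Y/S_n]$ and
$X=\Sym^n\P^N$. Pullback to $Y$ identifies both $A^*(\X)$ and
$A^*_\op(X)$ with the ring of invariants in
$$A^*(Y)=\Q[h_1,\dots,h_n]/(h_1^{N+1},\dots,h_n^{N+1}),$$
and $\pi_*\colon A^*(\X)\to A^*(X)$ is an isomorphism
(\cite[Examples 1.7.6, 17.4.10]{Fulton}, \cite{EG}). An equivariant
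vector bundle on $Y$ descends to $X$ if and only if all stabilizers act
trivially on its fibers \cite[Theorem 10.3]{Alper}. For example,
$\O(1,\dots,1)$ descends; its first Chern class is $H$.

\section{The pushforward of a strong cycle}

In this section we prove Theorem \ref{B} and then use binary quartics
to disprove (C1) and (C2). A strong substack can lie entirely outside
$\X^\ps$. The next lemma controls such substacks as well.

\begin{lemma}\label{l.smooth}
If $\Z$ is strong, then $X$ is smooth at a general point of
$Z=\pi(\Z)$.
\end{lemma}

\begin{proof}
Choose a smooth morphism $Y\to\X$ from a connected scheme whose image
meets $\Z$, and let $p\colon Y\to X$ be the composite. By (i), the
scheme $W=p^{-1}(Z)$ is smooth over $\Z$. Hence it is reduced and its
components dominate $Z$. By generic smoothness there is a closed point
$y\in W$ such that $Z$ is smooth at $x=p(y)$ and $W\to Z$ is smooth at
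$y$. The fiber $p^{-1}(x)$ is a fiber of $W\to Z$, so it is smooth at
$y$. By (ii), its dimension there is
$$\dim W-\dim Z=\dim Y-\dim X.$$

Let $S\subset Y$ be a smooth locally closed subvariety of dimension
$\dim X$ meeting this fiber transversally at $y$. Then the maximal
ideal of $x$ generates that of $\O_{S,y}$, so
$\widehat\O_{X,x}\to\widehat\O_{S,y}$ is surjective. The source is a
domain, since $X$ is normal, and the two rings have the same dimension.
The map is therefore an isomorphism, and $X$ is smooth at $x$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Let $\Z$ be strong of dimension $m$, and put $Z=\pi(\Z)$. Then
$\dim Z=m$. The class $f^*[\Z]$ is the image of the refined class
$f^![\Z]\in A_m(f^{-1}\Z)$, and $g$ maps $f^{-1}\Z$ properly to $Z$.
Since $A_m(Z)=\Q[Z]$, there is a unique $\lambda\in\Q$ with
$$g_*f^![\Z]=\lambda[Z]\quad\text{in }A_m(Z).$$
Thus $\pi_*[\Z]=\lambda[Z]$. The number $\lambda$ is unchanged if we
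replace $X$ by an open subset meeting $Z$.

By Lemma \ref{l.smooth} we may therefore assume that $X$ and $Z$ are
smooth, so that $i\colon Z\to X$ is a regular embedding. The substack
$\Z=Z\times_X\X$ of the smooth stack $\X$ has the same codimension as
$Z$. Hence it is regularly embedded and $i^![\X]=[\Z]$. In $A_m(Z)$ we
obtain
$$
g_*f^![\Z]=g_*f^!i^![\X]=g_*i^![\X']=i^!g_*[\X']=e_\X^{-1}[Z].
$$
So $\lambda=e_\X^{-1}$.

If $\Z$ meets $\X^\ps$, we can instead compute $\lambda$ over the
properly stable locus. There $f$ is an isomorphism and $g$ is a coarse
moduli map, so $\lambda=e_\Z^{-1}$. Hence $e_\Z=e_\X$. \qed

\subsection{Proof of Theorem \ref{A}(1)}
Let $G=\PGL_2$ act on the space $\P^4$ of binary quartics, and let $Y$
be the open set of forms without a triple root. The quotient map is
$(I^3:J^2)\colon Y\to\P^1$, where $I$ and $J$ are the classical
invariants, and the discriminant is $I^3-27J^2$.

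Let $\Z$ be a general fiber of $\pi$. It is reduced and consists of one
orbit, so it is strong. The stabilizer of four general points of $\P^1$
is the Klein four-group, so $e_\Z=4$.

Let $\Z'$ be the fiber defined by the discriminant. The discriminant is
an irreducible polynomial, so $\Z'$ is integral and hence strong. Its
general point is a form with one double root and two simple roots. The
stabilizer fixes the double root and permutes the simple ones, so
$e_{\Z'}=2$.

Being fibers of a map to $\P^1$, the divisors $\Z$ and $\Z'$ are
rationally equivalent. But the rule in (C1) sends them to $0$-cycles of
degrees $1/4$ and $1/2$. So (C1) is false, and therefore so is (C2).
\qed

\medskip

\textbf{Remark.} The strong $0$-cycle $\Z'$ is disjoint from $\X^\ps$.
This possibility is overlooked in \cite[Remark 3.4]{ES1} and
\cite[Section 3]{ES2}. By Theorem \ref{B}, it is the only way in which
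(C2) can fail.

\section{Products of strong cycles}

We now turn to (C3) and the first half of (C4). In both examples the
singularity of $X$ that matters is the cone over a product of two
projective spaces.

\subsection{Proof of Theorem \ref{A}(2)}
Give $\P^6$ the coordinates $x_1,x_2,x_3$, $y_1,y_2,y_3$, $z$, and let
$\G_m$ act with weight $1$ on the $x_i$, weight $-1$ on the $y_j$, and
weight $0$ on $z$. Let $Y$ be the semistable locus, on which $z$ and
the $x_iy_j$ do not all vanish. Then $\X=[Y/\G_m]$ has dimension $5$,
and $\X^\ps$ is the locus where $x\neq0$ and $y\neq0$. The point
$x=y=0$ defines a morphism $o\colon B\G_m\to\X$. The fiber of $\pi$
through this point lies in the chart $[\A^6/\G_m]$ where $z\neq0$. It
is the union of the loci $x=0$ and $y=0$, and has dimension $2$ as a
stack.

\medskip

{\em Step 1.} Let $\Z$ be defined by the three equations
$$x_iy_j-x_jy_i=0\qquad(i<j).$$
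The maximal minors of a generic $2\times3$ matrix generate a prime
ideal of height $2$, so $\Z$ is integral of codimension $2$. The
equations are invariant, which gives (i). Since $\Z$ meets $\X^\ps$,
condition (ii) holds too. Thus $\Z$ is strong.

\medskip

{\em Step 2.} We claim that $o^*[\Z]=t^2$ in $A^*(B\G_m)=\Q[t]$. Let
$\G_m^2$ act on $\A^6$ by scaling $x$ and $y$ separately. The loci
$x=0$ and $y=0$ have codimension $3$, so
$$A^2_{\G_m^2}(\A^6)=A^2(\P^2\times\P^2).$$
Our equations define the cone over the diagonal of $\P^2\times\P^2$,
whose class is $t_1^2+t_1t_2+t_2^2$. Restricting to the given subgroup
$\G_m$ substitutes $t_1=t$ and $t_2=-t$. The result is $t^2$, as
claimed.

\medskip

{\em Step 3.} A topologically strong substack of codimension $4$ has
dimension $1$, so it cannot contain the fiber through $o$. Being a
union of fibers, it is disjoint from that fiber. Hence $o^*$ vanishes
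on $A^4_\tst(\X/X)$. On the other hand $o^*([\Z]^2)=t^4\neq0$, so
$[\Z]^2\notin A^4_\tst(\X/X)$. \qed

\medskip

Steps 1 and 2 apply equally to the chart $[\A^6/\G_m]$. We therefore
have the answers to Questions 5.8 and 5.11 of \cite{ER}.

\begin{cor}\label{c.products}
In general neither $A^*_\st(\X/X)$ nor $A^*_\tst(\X/X)$ is a subring of
$A^*(\X)$. There is a representation $V$ of $\G_m$ and a strong
substack of $[V/\G_m]$ of positive codimension whose rational Chow
class is not zero.
\end{cor}

\subsection{Proof of Theorem \ref{A}(3)}
We start from the quadric cone of \cite[Example 3.12]{ES1}, on which
$\pi_*$ kills a difference of two lines. Blowing up the lines will turn
this difference into a polynomial in Cartier divisors.

Let $G=\G_m^2$ act on $\A^5$, with coordinates $x_1,x_2,y_1,y_2,z$, by
$$(s,t)\cdot(x,y,z)=(sx,ty,stz).$$
Let $Y_0$ be the open set where $z$ and the $x_iy_j$ do not all vanish,
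and put $\X_0=[Y_0/G]$. These five functions identify the good moduli
space $X_0$ with the cone in $\P^4$ over a smooth quadric surface. The
map $\X_0\to X_0$ is an isomorphism away from the vertex. Consider the
lines
$$
\ell_1=\{x_1=z=0\},\qquad \ell_2=\{y_1=0,\ z=x_2y_2\}.
$$
They are disjoint and miss the vertex. Let $\beta\colon X\to X_0$ be
the blow-up of $\ell_1\cup\ell_2$, and put $\X=\X_0\times_{X_0}X$. This
is a smooth quotient stack with good moduli space $X$.

Let $E_1,E_2$ be the exceptional divisors, let $L$ be the pullback of
the hyperplane class, and define
$$c=E_1(L-E_1)-E_2(L-E_2).$$
A general member of a very ample linear system on $X$ is integral and
misses the node, so its preimage in $\X$ is strong. Every Cartier
divisor is linearly equivalent to a difference of two such members.
Hence $\pi^*c$ lies in the subring generated by $A^1_\st(\X/X)$.

The normal bundle of $\ell_i$ has degree $1$, and $E_iL$ is the class
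of a fiber of $E_i\to\ell_i$. So the blow-up formula
\cite[Proposition 6.7(a)]{Fulton} reads
\begin{equation}\label{e.blowup}
\beta^*[\ell_i]=E_i(L-E_i)\cap[X].
\end{equation}
Now $\ell_1$ lies in the plane $x_1y_1=x_1y_2=0$ of $X_0$, and $\ell_2$
lies in the plane $x_1y_1=x_2y_1=0$. These planes meet in a line, which
is rationally equivalent to both $\ell_1$ and $\ell_2$. Thus
$c\cap[X]=0$, and $\pi_*(\pi^*c)=0$ by \eqref{e.proj}.

It remains to see that $\pi^*c\neq0$. The open substack $W_0$ of $\X_0$
where $x\neq0$ is a smooth projective variety: the map $(x_1:x_2)$
makes it a $\P^2$-bundle over $\P^1$. It contains both lines. The
bundle map contracts $\ell_1$ and is an isomorphism on $\ell_2$, so
$[\ell_1]\neq[\ell_2]$ in $A^2(W_0)$. The preimage $W\subset\X$ of
$W_0$ is the blow-up of $W_0$ along the lines, and \eqref{e.blowup}
holds for this blow-up too. Hence the restriction of $\pi^*c$ to $W$
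pushes forward to $[\ell_1]-[\ell_2]\neq0$ on $W_0$. \qed

\section{Strong cycles and Chern classes on symmetric powers}

In this section $Y=(\P^N)^n$, $X=\Sym^n\P^N$ and $\X=[Y/S_n]$. At first
$n$ and $N$ are arbitrary.

We recall how Chern classes are expressed by differentials
\cite{Atiyah}. For a scheme $S$, write $\Omega_S$ for the sheaf of
K\"ahler differentials and $\Omega_S^k$ for its exterior powers. A
vector bundle $F$ on $S$ has an Atiyah class
$\at(F)\in H^1(S,\mathcal{E}nd(F)\otimes\Omega_S)$, represented by the
logarithmic derivatives of its transition matrices. The classes
$$\tr(\at(F)^k)/k!\ \in H^k(S,\Omega^k_S)$$
are additive in exact sequences and commute with pullback. No
smoothness is needed for this.

For $S=Y$, identify $\bigoplus_kH^k(Y,\Omega_Y^k)$ with
$A^*(Y)\otimes\C$ by sending the Atiyah class of a line bundle to its
first Chern class. Then the class above is $\ch_k(F)$. Indeed this
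holds for line bundles, and they generate the Grothendieck group of
$Y$.

\subsection{Proof of Theorem \ref{C}}
Since $X$ is projective, we may assume that $F$ is a vector bundle.
Then $\ch_k(q^*F)$ lies in the image of
$$q^*\colon H^k(X,\Omega_X^k)\to H^k(Y,\Omega_Y^k).$$
We will bound this image by restricting to the small diagonal
$\delta\colon M=\P^N\to Y$.

Let $U=\C^n$ be the permutation representation, with basis
$u_1,\dots,u_n$, and put $u=u_1+\dots+u_n$. Then
$\delta^*\Omega_Y=\Omega_M\otimes U$ as $S_n$-equivariant bundles.
There is a homomorphism of sheaves of graded algebras
$$
\bigoplus_k\Lambda^k(\Omega_M\otimes U)\longrightarrow
\bigoplus_k\Omega_M^k\otimes\Sym^kU
$$
which is the identity in degree one. Together with restriction along
$\delta$, it gives a ring homomorphism
$$
\rho\colon\bigoplus_kH^k(Y,\Omega_Y^k)\longrightarrow
\bigoplus_kH^k(M,\Omega^k_M)\otimes\Sym^kU.
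$$
If $h$ is the hyperplane class of $M$, then $\rho(h_i)=h\otimes u_i$.
So for a homogeneous polynomial $P$ of degree $k$,
\begin{equation}\label{e.rho}
\rho\bigl(P(h_1,\dots,h_n)\bigr)=h^k\otimes P(u_1,\dots,u_n).
\end{equation}

The map $q$ is $S_n$-invariant and the diagonal is fixed pointwise.
Hence the image of $\delta^*q^*\Omega_X\to\Omega_M\otimes U$ consists
of invariant sections; that is, it lies in $\Omega_M\otimes\C u$. It
follows that $\rho$ maps the image of $H^k(X,\Omega_X^k)$ into
$H^k(M,\Omega_M^k)\otimes\C u^k$.

Write $\ch_k(q^*F)=P(h_1,\dots,h_n)$ with $P$ rational. For $k\leq N$
we have $h^k\neq0$, so \eqref{e.rho} shows that $P(u_1,\dots,u_n)$ is a
multiple of $u^k$. Thus $\ch_k(q^*F)\in\Q H^k$. \qed

\medskip

{\it For the rest of this section we take $n=N=2$.} Let $\sigma$ be the
involution of $Y=\P^2\times\P^2$ and let $\Delta$ be its fixed surface.
If $K$ is an equivariant coherent sheaf on $Y$, then $\sigma$ acts
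$\O_\Delta$-linearly on $K|_\Delta$. We write $K^-$ for the
$(-1)$-eigensheaf. The functor $K\mapsto K^-$ is right exact, and it
vanishes on sheaves pulled back from $X$.

\begin{theorem}\label{t.perfect}
Let $\Z\subset\X$ be a strong substack of codimension $2$, and let $W$
be its preimage in $Y$. Then $\O_W$ has a finite resolution by
pullbacks of vector bundles on $X$.
\end{theorem}

\begin{proof}
The scheme $W$ is reduced of pure dimension $2$, and its ideal $I_W$ is
generated by the pullback of an ideal sheaf on $X$. Hence there is an
equivariant surjection $F_1\to I_W$, where $F_1$ is the pullback of a
vector bundle on $X$. Let $K$ be its kernel. We must show that the
resolution can be continued with bundles of the same kind.

\medskip

{\em Step 1.} The surface $\Delta$ is not contained in $W$. Otherwise
it would be a component, and $I_W$ would equal $I_\Delta$ at its
generic point. But $\sigma$ acts by $-1$ on $I_\Delta/I_\Delta^2$, so
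invariant functions vanishing on $\Delta$ lie in $I_\Delta^2$. They
cannot generate $I_\Delta$.

\medskip

{\em Step 2.} Choose any equivariant surjection $F_2\to K$ from a
vector bundle, and let $F_3$ be the kernel. At its closed points $W$
has depth at least $1$. By the Auslander--Buchsbaum formula $\O_W$ has
projective dimension at most $3$, so
$$0\to F_3\to F_2\to F_1\to\O_Y\to\O_W\to0$$
is a resolution by vector bundles. We claim that the induced map
$\phi\colon F_3^-\to F_2^-$ of bundles on $\Delta$ is an isomorphism.

By Step 1, the complex $F_3\to F_2\to F_1\to\O_Y$ is split exact at the
generic point of $\Delta$. Since $F_1^-=\O_Y^-=0$, the map $\phi$ is an
isomorphism there. In particular $F_3^-$ and $F_2^-$ have the same
rank.

Now let $y$ be the generic point of a curve in $\Delta$, so that
$\O_{Y,y}$ has dimension $3$. The ring $\O_{W,y}$ is either zero or
reduced of dimension $1$. In the second case it has depth $1$ and
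projective dimension $2$. In both cases
$\Tor_3^{\O_{Y,y}}(\O_{W,y},k(y))=0$, which says that
$F_3\otimes k(y)\to F_2\otimes k(y)$ is injective. So $\det\phi$ does
not vanish at $y$.

The zero locus of $\det\phi$ is a divisor on $\Delta$, and we have
shown that it contains no curve. It is therefore empty, proving the
claim.

\medskip

{\em Step 3.} The cokernel of $\phi$ is $K^-$, so $K^-=0$. It follows
that
$$q^*\bigl((q_*K)^\sigma\bigr)\to K$$
is surjective. Away from $\Delta$ this is \'etale descent. At a closed
point $y\in\Delta$ the involution acts trivially on $K\otimes k(y)$.
Averaging over $\sigma$ lifts each element of this fiber to an
invariant local section, and Nakayama's lemma applies.

Writing $(q_*K)^\sigma$ as a quotient of a vector bundle, we can thus
choose $F_2$ to be pulled back from $X$. For this choice Step 2 gives
$F_3^-\cong F_2^-=0$. Hence $F_3$ also descends to $X$.
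\end{proof}

\subsection{Proof of Theorem \ref{A}(4)}
Let $\Z$ be strong of codimension $2$. Its class in $A^2(Y)^\sigma$ is
$[W]=\ch_2(\O_W)$. By Theorems \ref{t.perfect} and \ref{C}, this is a
multiple of $H^2$. Conversely, take two general members of a very ample
linear system on $X$. By Bertini's theorem the preimage in $Y$ of their
intersection is a smooth irreducible surface. It defines a strong
substack whose class is a nonzero multiple of $H^2$. Therefore
$$A^2_\st(\X/X)=\Q H^2.$$
But $A^2(X)\cong A^2(Y)^\sigma$ has the basis $h_1^2+h_2^2$, $h_1h_2$.
\qed

\medskip

Since $A^1(\X)=\Q H$, taking products produces nothing new in degree
$2$. This gives negative answers to Questions 5.4, 5.5 and 5.6 of
\cite{ER}.

\begin{cor}\label{c.chern}
On $X=\Sym^2\P^2$, the operational class $h_1h_2$ is not a polynomial
in the Chern classes of perfect complexes. Its image in $A^*(\X)$ is
not in the subring generated by strong lci cycles, or even in the
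subring generated by all strong cycles.
\end{cor}

\section{Examples and complements}\label{s.examples}

Here we compare strong classes, operational classes and Chern classes.
Corollary \ref{c.chern} gives an operational class that is not strong.
The opposite inclusion fails too.

\begin{example}
Let $\Z$ be the strong substack in the proof of Theorem \ref{A}(2). The
composite $\pi\circ o\colon B\G_m\to X$ factors through a point, so
$o^*$ kills every class of positive degree pulled back from
$A^*_\op(X)$. Since $o^*[\Z]=t^2$, the class $[\Z]$ is not operational.
\end{example}

\begin{example}\label{ex.sharp}
On $\Sym^2\P^N$, every class of degree $k>N$ is a linear combination of
Chern characters $\ch_k$ of perfect complexes. Indeed, let $a+b=k$ with
$a,b\leq N$, and choose disjoint linear subspaces
$\Lambda_1,\Lambda_2\subset\P^N$ of codimensions $a$ and $b$. Their
product $\Lambda$ misses the diagonal. So $q_*\O_\Lambda$ is supported
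in the smooth locus and is a perfect complex, and
$$\ch_k(q^*q_*\O_\Lambda)=h_1^ah_2^b+h_1^bh_2^a.$$
Together with Theorem \ref{C}, this determines the ring generated by
Chern classes on $\Sym^2\P^N$. It is $\Q H^k$ in degrees $k\leq N$, and
it is the whole Chow group in higher degrees.
\end{example}

Our last result is a substitute for (C3). Although $A^*_\st(\X/X)$ need
not be a ring, it contains one that comes from $X$.

\begin{prop}\label{p.chern}
If $X$ is quasi-projective, the subring of $A^*(\X)$ generated by Chern
classes of vector bundles on $X$ is contained in $A^*_\st(\X/X)$.
\end{prop}

\begin{proof}
Twisting by a very ample line bundle shows that the subring is
generated by Chern classes of globally generated bundles. It is
therefore spanned by classes $\pi^*\gamma^*[\Sigma]$, where $\gamma$ is
a morphism from $X$ to a product of Grassmannians and $\Sigma$ is a
Schubert variety, say of codimension $k$.

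Replace $\Sigma$ by a general translate, and apply Kleiman's theorem
\cite[Theorem 2, Remark 7]{Kleiman} to $X$ and to a smooth atlas of
$\X$. Since Schubert varieties are normal, we find that
$D=\gamma^{-1}(\Sigma)$ and $\pi^{-1}(D)$ are empty or of pure
codimension $k$, that $\pi^{-1}(D)$ is normal, and that
$[\pi^{-1}(D)]=\pi^*\gamma^*[\Sigma]$.

By normality, the connected components of $\pi^{-1}(D)$ are integral.
Because $\pi$ is closed with connected fibers, they are the preimages
of the connected components of $D$. Hence each of them is strong.
\end{proof}

For $X=\Sym^2\P^2$, Proposition \ref{p.chern}, Example \ref{ex.sharp}
and Theorem \ref{A}(4) show that $A^*_\st(\X/X)$ is exactly the ring
generated by Chern classes. So (C3) holds for this stack, as do (C1)
and (C2) by Theorem \ref{B}, and yet the last assertion of (C4) fails.

\end{document}
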